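# A short proof of the presentation theorem for equivariant perverse sheaves on a Coxeter arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weissman's main theorem describes the $W$-equivariant perverse sheaves on a finite Coxeter arrangement as modules over an explicitly presented algebra. The printed presentation is incorrect. We correct it and give a short proof, for every finite Coxeter group and over every field. The key step is that a certain operator is locally constant along a line segment. This replaces the classification of collinear triples of faces. We also show that the correction is necessary.

## 1. Results

Let $(W,S)$ be a finite Coxeter system with real reflection representation $E$, and let $k$ be a field. Write $\mathrm{Perv}_W$ for the category of $W$-equivariant perverse sheaves of $k$-vector spaces on $E_{\mathbb C}$ that are smooth along the strata of the reflection arrangement.

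For $I,J\subset S$, call $w$ *$(I,J)$-minimal* if it is the shortest element of $W_IwW_J$. As in [W], write $I\mid_wJ$ if $wJw^{-1}=I$ and $w\in W_K$ for some $K$ with $I\cup J\subset K\subset S$ and $|K|=|I|+1$.

Let $\mathcal B_W$ be the $k$-algebra with generators $s\in S$ and $e_I$ for $I\subset S$, and relations

- **(1)** $e_S=1$ and $e_Ie_J=e_{I\cap J}$;
- **(2)** $se_I=e_Is$ for $s\in I$;
- **(3)** $s^2=1$;
- **(4)** $(st)^{m_{st}}=1$;
- **(M)** $e_I\,w\,e_J=e_{I\cap wJw^{-1}}\;w\;e_{w^{-1}Iw\cap J}$ whenever $w$ is $(I,J)$-minimal,

with inverses adjoined for the elements
$$e_I\,w\,e_J\,w^{-1}e_I+1-e_I\qquad(I\mid_wJ).\tag{L}$$

**Theorem A.** *The category $\mathrm{Perv}_W$ is equivalent to the category of finite-dimensional $\mathcal B_W$-modules. The equivalence sends a sheaf to the space at the origin of its Kapranov–Schechtman diagram.*

### The printed statement

The main theorem of [W], Theorem 4.3.1, asserts this equivalence for $k=\mathbb C$. It has the same generators and relations (1)–(4), with $e_S=1$ left implicit. It differs in two places.

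First, it inverts $e_Iw^{-1}e_Jwe_I+1-e_I$ in place of (L).

Second, in place of (M) it imposes certain identities of the form
$$e_{A\cup J}\;u\;e_J\;v\;e_{B\cup J}=e_{A\cup J}\;w\;e_{B\cup J},\qquad S=I\sqcup J,\quad A,B\subset I,\quad u,v,w\in W_I.\tag{5}$$
The printed side conditions are $w=vu$ and $\ell(ww_Bw_A)=\ell(ww_Bw^{-1})+\ell(v)+\ell(u)+\ell(w_A)$. Here $w_A$ is the longest element of $W_A$.

Both places mix left and right conventions. The natural repair is to use (L), together with the identities (5) for which
$$w=uv,\qquad \ell(w_Auvw_B)=\ell(w_A)+\ell(u)+\ell(v)+\ell(w_B).$$
Call these identities (5°). This repair is not enough in general.

**Theorem B.** *Let $k=\mathbb C$.*

*(a) As printed, [W, Theorem 4.3.1] is false for $W=\mathfrak S_3$. The two categories are not equivalent by any functor.*

*(b) The identities (5°) hold in $\mathcal B_W$. If every component of the Coxeter graph has at most two vertices, they can replace (M) in Theorem A.*

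*(c) If some component has at least three vertices, then no set of identities of the form (5), with any side conditions, can replace (M) in Theorem A.*

So the literal statement cannot be proved, and what I prove is its correction. The correction has the full scope of the original: every finite $W$, the whole category, the same generators and the same functor. By (b), it is Weissman's repaired presentation with the missing relations supplied. For $\mathfrak S_4$, one missing relation is
$$e_{\{s_1,s_3\}}\,s_2s_1\,e_{\{s_2,s_3\}}=e_{\{s_1\}}\,s_2s_1\,e_{\{s_2\}}.$$

### Earlier work and what is new

Kapranov and Schechtman [KS] describe perverse sheaves on any complexified real arrangement by diagrams with one relation for each collinear triple of faces. Their theorem is the only sheaf-theoretic input to Theorem A, exactly as in [W]. The problem is to turn these relations into an explicit list in terms of $(W,S)$.

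Weissman does this by proving a restriction theorem for equivariant diagrams, reducing to triples in general position, and parametrizing those triples by galleries. The last step [W, §4.2] assumes that $W_{S\setminus J}$ permutes the chambers of the fixed space of $W_J$. In general it does not preserve that space, and this is the source of Theorem B(c).

Bapat [B] rewrites [KS] with one idempotent for each face, keeping all the collinearity relations. Step 1 below is this dictionary of Weissman and Bapat.

The face form of (M), called (M′) below, has the shape of the bimonoid axiom of Aguiar and Mahajan [AM]. Kapranov, Schechtman, Schiffmann and Yuan [KSSY] derive such a one-term formula from the axioms of [KS] and call it the proto-Langlands formula. In type $A$ they describe $\mathrm{Perv}_W$ through bialgebras in braided categories. They also report unpublished work of J. Tao on a related presentation for the coarse quotient $E_{\mathbb C}/W$. The formula for faces in Step 3 is classical; see Tits [T].

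The new step in the proof is that **(M′) implies all the collinearity relations**, including the braid relations. This is Step 2. As a result only pairs of faces need to be classified, and their $W$-orbits are double cosets. No restriction theorem, general position argument or gallery is needed. To my knowledge, the resulting presentation for general $W$ and Theorem B are also new.

Section 3 contains the whole proof of Theorem A and uses no result of [W]. Section 4 proves Theorem B, which serves only to justify the change of statement.

## 2. Background

**Faces.** The reflection hyperplanes cut $E$ into relatively open cones, called faces. Write $F\le G$ if $F\subset\overline G$, and let $O=\{0\}$. Regard roots as linear forms of unit length on $E$, with simple roots $\alpha_s$. Put
$$F_I=\{x:\ \alpha_s(x)=0\text{ for }s\in I,\quad \alpha_s(x)>0\text{ for }s\notin I\}.$$
We use the following textbook facts [H, Ch. 1], [GP, §2.1].

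- Every face is $wF_I$ for a unique $I$ and a unique coset $wW_I$. The faces $\le F_J$ are the $F_I$ with $I\supset J$. The span of $F_I$ is the fixed space of $W_I$.
- An element $w$ is $(I,J)$-minimal if and only if $\ell(sw)>\ell(w)$ for all $s\in I$ and $\ell(wt)>\ell(w)$ for all $t\in J$. Equivalently, all these $w^{-1}\alpha_s$ and $w\alpha_t$ are positive roots.

The *Tits product* $F\circ G$ is the face containing $x+\varepsilon(y-x)$, for $x\in F$, $y\in G$ and small $\varepsilon>0$. The sign of a root on $F\circ G$ is its sign on $F$ if that is nonzero, and its sign on $G$ otherwise. So the product is well defined and $W$-equivariant, and $F\le F\circ G$.

A triple $(F,G,H)$ is *collinear* if $G$ meets a segment $[x,z]$ with $x\in F$ and $z\in H$. Two distinct faces are *opposite* if they have the same span and share a face of codimension one in that span.

**Theorem** (Kapranov–Schechtman [KS, Theorem 8.1]). *Perverse sheaves on $E_{\mathbb C}$, smooth along the arrangement, form a category equivalent to that of the following diagrams. A diagram has a finite-dimensional space $V_F$ for each face. For $F\le G$ it has maps $\gamma_{FG}:V_F\to V_G$ and $\delta_{GF}:V_G\to V_F$, forming a covariant and a contravariant functor on the face poset. With $\phi_{FG}=\gamma_{OG}\delta_{FO}$, the axioms are:*

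- *monotonicity: $\gamma_{FG}\delta_{GF}=\mathrm{id}$ for $F\le G$;*
- *transitivity: $\phi_{GH}\phi_{FG}=\phi_{FH}$ for collinear $(F,G,H)$;*
- *invertibility: $\phi_{FG}$ is bijective for opposite $F,G$.*

Here $V_F$ is the stalk along $F$ of cohomology with supports in $E$. The $\gamma$ are its generalization maps, and the $\delta$ are the transposes of those for the Verdier dual [FKS, §1]. This construction is intrinsic to the arrangement, so it commutes with $W$ by transport of structure.

Hence $\mathrm{Perv}_W$ is equivalent to the category of *equivariant* diagrams satisfying the three axioms (see also [KSSY, §6]). These carry maps $\eta_w:V_F\to V_{wF}$ commuting with $\gamma$ and $\delta$, with $\eta_1=\mathrm{id}$ and $\eta_v\eta_w=\eta_{vw}$.

## 3. Proof of Theorem A

### Step 1. Diagrams as idempotents

A *face system* is a finite-dimensional representation $V$ of $W$ with an operator $e_F$ for each face, such that
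$$e_O=1,\qquad we_Fw^{-1}=e_{wF},\qquad e_Fe_G=e_Ge_F=e_G\quad\text{for }F\le G.$$

A monotone equivariant diagram gives a face system by $V=V_O$ and $e_F=\delta_{FO}\gamma_{OF}$. Conversely, a face system gives such a diagram. Take $V_F=e_FV$, let $\delta$ be inclusion, and let $\gamma_{FG}$ and $\eta_w$ be the restrictions of $e_G$ and $w$. These functors are quasi-inverse, through the isomorphisms $\delta_{FO}:V_F\to e_FV_O$.

The map $\phi_{FG}$ becomes $e_G:e_FV\to e_GV$. Since collinearity is preserved by reversing a triple, the two remaining axioms become

- **(T)** $e_Fe_Ge_H=e_Fe_H$ for collinear $(F,G,H)$;
- **(Inv)** $e_G:e_FV\to e_GV$ is bijective for opposite $F,G$.

Put $e_I=e_{F_I}$. These operators satisfy (2), $e_S=1$, and the cases of (1) in which one of $I,J$ contains the other. Conversely, any such operators on a representation of $W$ define a face system by $e_{wF_I}=we_Iw^{-1}$, which is well defined by (2). The other cases of (1) follow from (M) with $w=1$.

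It remains to show that, in a face system, (T) is equivalent to (M), and (Inv) to the invertibility of the elements (L).

### Step 2. Transitivity is a condition on pairs

**Lemma.** *In a face system, (T) is equivalent to*
$$e_Fe_G=e_{F\circ G}\,e_{G\circ F}\qquad\text{for all faces }F,G.\tag{M$'$}$$

*Proof.* A segment from $F$ to $G$ meets $F$, $F\circ G$, $G\circ F$, $G$ in this order. So (T), used twice, gives
$$e_Fe_G=e_F\,e_{F\circ G}\,e_{G\circ F}\,e_G=e_{F\circ G}\,e_{G\circ F}.$$

Conversely, assume (M′). Multiplying it on the left by $e_{F\circ G}$, or on the right by $e_{G\circ F}$, leaves its right side unchanged. Hence, for all $F,G$,
$$e_{F\circ G}\,e_G=e_Fe_G=e_F\,e_{G\circ F}.\tag{$*$}$$

Fix $x\in F$ and $z\in H$. For $y\in[x,z]$ put $f(y)=e_Fe_Ge_H$, where $G$ is the face containing $y$. The other points of the segment near $y$ lie in $G\circ F$ or $G\circ H$, and $(*)$ gives
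$$e_F\,e_{G\circ F}\,e_H=e_F\,e_G\,e_H=e_F\,e_{G\circ H}\,e_H.$$
So $f$ is locally constant, hence constant. Thus $f(y)=f(x)=e_Fe_H$, which is (T). ∎

### Step 3. Pairs of faces are double cosets

Every pair of faces is a $W$-translate of a pair $(F_I,wF_J)$ with $w$ an $(I,J)$-minimal element. For such $w$ we claim that
$$F_I\circ wF_J=F_{I\cap wJw^{-1}}.\tag{$**$}$$

We compute the sign of each simple root $\alpha_s$ on the left side. For $s\notin I$ it is positive. For $s\in I$ it is the sign on $F_J$ of the positive root $w^{-1}\alpha_s$, so it is positive or zero. It is zero if $s\in wJw^{-1}$.

Conversely, if it is zero, then $\alpha_s=\sum_{t\in J}c_t\,w\alpha_t$ with all $c_t\ge0$. The roots $w\alpha_t$ are positive and $\alpha_s$ is simple, so $\alpha_s=w\alpha_t$ for some $t\in J$. Thus $s\in wJw^{-1}$, and $(**)$ is proved.

Applying $(**)$ to $w^{-1}$ and translating by $w$ gives $wF_J\circ F_I=wF_{w^{-1}Iw\cap J}$. So (M′) for the pair $(F_I,wF_J)$ reads
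$$e_I\,we_Jw^{-1}=e_{I\cap wJw^{-1}}\;w\,e_{w^{-1}Iw\cap J}\,w^{-1},$$
which is (M). By the Lemma, (T) is equivalent to (M).

### Step 4. Invertibility

Put $q_{F,G}=e_Fe_Ge_F+1-e_F$. This operator is the identity on $\ker e_F$, and on $e_FV$ it is the composite $e_FV\to e_GV\to e_FV$. Opposition is symmetric, so (Inv) holds if and only if $q_{F,G}$ is invertible for all opposite $F,G$. By equivariance we may take $F=F_I$. The element (L) is $q_{F_I,wF_J}$, so it remains to match the indices.

Suppose $I\mid_wJ$, with $K$ as in the definition. Then $wF_J$ has the same span as $F_I$, and both have $F_K$ as a face of codimension one. So either they are opposite, or they are equal and (L) is $1$.

Conversely, let $G$ be opposite to $F_I$ across $F_K$. Since $W_I$ fixes $G$, we can write $G=wF_J$ with $w$ an $(I,J)$-minimal element. The spans are equal, so $F_I\circ G=F_I$ and $|I|=|J|$. Then $(**)$ gives $I=wJw^{-1}$. Finally, $w^{-1}F_K\le F_J$ forces $w\in W_K$ and $J\subset K$. Thus $I\mid_wJ$.

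Hence (Inv) holds exactly when all the elements (L) act invertibly. This proves Theorem A. ∎

## 4. Why the statement must change: proof of Theorem B

### Part (a)

Let $S=\{s,t\}$ with $m_{st}=3$, and write $e_s,e_t$ for $e_{\{s\}},e_{\{t\}}$. We have $\{t\}\mid_{st}\{s\}$. So the printed algebra inverts
$$e_t\,ts\,e_s\,st\,e_t+1-e_t=t\,(e_\emptyset+1-e_t)\,t.$$
Since $(e_\emptyset+1-e_t)(e_t-e_\emptyset)=0$, this forces $e_t=e_\emptyset$. By symmetry $e_s=e_\emptyset$.

By (1) and (2), every $e_I$ is now central. So the printed algebra is finite-dimensional and has finitely many simple modules.

But $\mathrm{Perv}_W$ has infinitely many simple objects. Let $\Delta$ be the product of all the roots, a $W$-invariant polynomial. The intermediate extensions of the rank one local systems defined by $\Delta^c$, for $c\in\mathbb C$, are simple and equivariant. Their monodromy around a hyperplane takes every value in $\mathbb C^\times$. ∎

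### Part (b)

Call a product in $W$ *reduced* if the lengths of its factors add up to its length. Let $S=I\sqcup J$, $A,B\subset I$ and $w\in W_I$, with $w_A\cdot w\cdot w_B$ reduced. Then $w$ is $(A\cup J,B\cup J)$-minimal.

Suppose $aw=wb$ with $a\in A\cup J$ and $b\in B\cup J$. If one of $a,b$ lies in $W_I$, then both do, and $awb=w$ contradicts reducedness. So both lie in $J$. Thus both index sets on the right side of (M) are contained in $J$, and that side is unchanged by multiplication by $e_J$ on the left or right. Hence, in $\mathcal B_W$,
$$e_{A\cup J}\,w\,e_{B\cup J}=e_J\,w\,e_{B\cup J}=e_{A\cup J}\,w\,e_J.\tag{$\dagger$}$$

This proves (5°) for $u=1$. Otherwise write $u=u'\cdot s$, reduced, with $s\in I$. Applying $(\dagger)$ to $(\{s\},v,B)$, then (2), then $(\dagger)$ to $(A,u',\{s\})$, we get
$$e_{A\cup J}\,u's\,e_J\,v\,e_{B\cup J}
=e_{A\cup J}\,u'\,e_{J\cup\{s\}}\,sv\,e_{B\cup J}
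=e_{A\cup J}\,u'\,e_J\,sv\,e_{B\cup J}.$$
Induction on $\ell(u)$ gives (5°).

Now suppose that all components have at most two vertices, and assume (1)–(4) and (5°). By (1) and (2), both sides of (M) factor over the components. So it suffices to prove (M) for $e_{A\cup J}\,w\,e_{B\cup J}$, where $I=S\setminus J$ is a component, $A,B\subset I$, and $w\in W_I$ is $(A,B)$-minimal.

For $w=1$ this follows from (1). For $w\ne1$ we have $|A|,|B|\le1$. If $A=wBw^{-1}$, the two sides of (M) are identical. Otherwise $A\cap wBw^{-1}=\emptyset$, and $w_A\cdot w\cdot w_B$ is reduced by the exchange condition. Then (5°) gives
$$e_{A\cup J}\,w\,e_{B\cup J}=e_J\,w\,e_{B\cup J}=e_J\,w\,e_J,$$
which is (M). ∎

### Part (c)

Call an identity *valid* if it holds on all finite-dimensional $\mathcal B_W$-modules. By Theorem A, a replacement for (M) can contain only valid identities. We construct a face system that satisfies (1)–(4), (Inv) and every valid identity of the form (5), but violates (M).

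**Two rays.** By the classification of finite Coxeter graphs, there are $s,t\in S$ with $m_{st}=3$, and a third vertex $r$ joined to $s$ or $t$. Put
$$P=S\setminus\{s\},\qquad Q=S\setminus\{t\},\qquad d=st,\qquad X_0=F_P,\qquad Y_0=dF_Q.$$
Then $d$ is $(P,Q)$-minimal, and the reflection $t=dsd^{-1}$ fixes both rays $X_0$ and $Y_0$.

The root $\alpha_r$ vanishes on $X_0$. It does not vanish on $Y_0$, because $\alpha_t$ has positive coefficient in $ts\,\alpha_r$. So $Y_0\ne\pm X_0$. Let $\Omega$ be the $W$-orbit of the ordered pair $(X_0,Y_0)$.

**Two face systems.** For $\lambda\in\{0,1\}$, let $V^\lambda$ be the permutation representation with basis $[Y]$ indexed by the rays, that is, the one-dimensional faces. Put $e_O=1$, and $e_F=0$ for $\dim F\ge2$. For a ray $X$ put $e_X[Y]=c(X,Y)[X]$, where
$$c(X,Y)=\begin{cases}1&\text{if }Y=X,\\ 2&\text{if }Y=-X,\\ \lambda&\text{if }(X,Y)\in\Omega,\\ 0&\text{otherwise.}\end{cases}$$
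This is a face system. It satisfies (Inv) because $c(X,-X)\neq0$. For rays, $e_Xe_Y=0$ exactly when $c(X,Y)=0$.

If $F$ and $G$ lie on a common line, (M′) is trivial. Otherwise $\dim(F\circ G)\ge2$, and (M′) says $e_Fe_G=0$. So $V^0$ is a $\mathcal B_W$-module, while on $V^1$ relation (M′) fails exactly for the pairs in $\Omega$. No pair $(F_I,F_J)$ lies in $\Omega$, since $1\notin W_PdW_Q$. Hence $V^1$ satisfies (1).

Now take a valid identity of the form (5). It holds on $V^0$, and we show that it holds on $V^1$.

**Case $|I|\le1$.** The identity involves only $W$ and the single operator $e_J$. This operator is independent of $\lambda$ unless $J=P$.

Let $N$ be the span of the $[X]$ with $X\in WX_0$. On $WX_0\times WX_0$ the matrix $c$ is independent of $\lambda$. It is invertible, being the identity or a direct sum of blocks $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. Therefore
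$$V^\lambda=N\oplus\bigcap_{X\in WX_0}\ker e_X.$$
The actions of $W$ and $e_P$ on $N$ do not depend on $\lambda$. The second summand is killed by $e_P$, and as a representation of $W$ it is $V^\lambda/N$, which does not depend on $\lambda$. So some isomorphism $V^0\to V^1$ commutes with $W$ and $e_P$, and the identity holds on $V^1$.

**Case $|I|\ge2$.** Here $e_J=0$ on $V^\lambda$. The identity therefore says $e_Fe_G=0$, where $F=F_{A\cup J}$ and $G=wF_{B\cup J}$. Its truth is independent of $\lambda$ unless $(F,G)\in\Omega$. We show that validity excludes this possibility.

If $(F,G)\in\Omega$, then $A\cup J=P$, $B\cup J=Q$ and $w\in W_PdW_Q$. So $w$ is a reduced product $a\cdot d\cdot b$ with $a\in W_P$ and $b\in W_Q$ [GP, Proposition 2.1.7]. Since $w\in W_I$, both $a$ and $t$ lie in $W_I$. Thus $\rho=ata^{-1}$ is a reflection in $W_I$ that fixes $F=aX_0$ and $G=aY_0$.

Let $U$ have a basis $[\tau]$ indexed by the reflections, with $W$ acting by conjugation. For each face $H$, let $e_H$ be the coordinate projection onto the span of the reflections fixing $H$. These projections commute and satisfy $e_He_{H'}=e_{H\circ H'}$, and they coincide for opposite faces. So $U$ is a face system satisfying (M′) and (Inv), and hence a $\mathcal B_W$-module.

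On $U$, the right side of (5) is $e_Fe_Gw$, whose image contains $[\rho]$. The image of the left side lies in the span of the $[\tau]$ with $\tau\in uW_Ju^{-1}$. This span does not contain $[\rho]$, because $u^{-1}\rho u\in W_I$ and $W_I\cap W_J=\{1\}$. So the identity is not valid, a contradiction.

Thus $V^1$ satisfies (1)–(4) and all valid identities of the form (5), and the elements (L) act invertibly on it. It violates (M), so it does not come from a perverse sheaf. ∎

## References

[AM] M. Aguiar and S. Mahajan, *Bimonoids for Hyperplane Arrangements*, Cambridge University Press, 2020.

[B] A. Bapat, *Recollement for perverse sheaves on real hyperplane arrangements*, arXiv:1810.13126.

[FKS] M. Finkelberg, M. Kapranov and V. Schechtman, *Fourier–Sato transform on hyperplane arrangements*, arXiv:1712.07432.

[GP] M. Geck and G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

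[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[KS] M. Kapranov and V. Schechtman, *Perverse sheaves over real hyperplane arrangements*, Ann. of Math. 183 (2016), 619–679; arXiv:1403.5800.

[KSSY] M. Kapranov, V. Schechtman, O. Schiffmann and J. Yuan, *The Langlands formula and perverse sheaves*, arXiv:2412.01638.

[T] J. Tits, *Two properties of Coxeter complexes*, appendix to L. Solomon, *A Mackey formula in the group ring of a Coxeter group*, J. Algebra 41 (1976), 255–268.

[W] M. H. Weissman, *Equivariant perverse sheaves on Coxeter arrangements and buildings*, Épijournal Géom. Algébrique 3 (2019), Article 8; arXiv:1706.07847.
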